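\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}[1]{\mathrm{d}#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Identifying feedback cycles by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does forbidding $2$-cycles make the drift of a diffusion recoverable from its stationary density? Schwank and Drton proved this for strictly $-1/d$-concave densities on $\R^d$ by integrating a weighted Raychaudhuri equation. We give a shorter and more elementary proof, in which each point is moved along a straight line in the direction of the difference of two drifts. The inequality of arithmetic and geometric means bounds the Jacobian determinant of this map, and one change of variables shows that the difference vanishes. The proof involves no integration by parts and no second derivatives of the density or the drift. It also needs neither strict concavity nor integrability of the drift's Jacobian. With an indicator function in place of the density, it gives their local theorem for linear self-regulation.
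\end{abstract}

\maketitle

\section{Introduction}
Data on a stochastic system often consist of independent snapshots taken at equilibrium. Such data reveal a stationary density $\rho$, whereas the object of interest is the drift $b$ in
\begin{equation}\label{eq:sde}
    \dd{x}(t) = b(x(t))\,\dd{t} + \dd{W}(t),
\end{equation}
with $W$ a standard Brownian motion in $\R^d$. The two are linked by the stationary Fokker--Planck equation $\dive(b\rho)=\tfrac12\Delta\rho$, which cannot distinguish $b$ from $b+v$ if $\dive(v\rho)=0$.

One way to exclude such fields $v$ is to prescribe, through a directed graph $\G$, which variables may enter each component of the drift. This gives uniqueness for linear drifts if $\G$ has no $2$-cycles \cite{Dettling2023}, and for nonlinear drifts if $\G$ is acyclic apart from self-loops \cite{SDa}. Schwank and Drton \cite{SDb} recently treated nonlinear drifts together with feedback cycles of length three or more, under a concavity condition on $\rho$. We reprove their results with weaker hypotheses. For log-concave densities, the statement is the following.

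\begin{theorem}\label{thm:intro}
    Suppose that the directed graph $\G$ has no $2$-cycles and that $\rho\in C^1(\R^d)$ is a positive, log-concave probability density. Then $\dive(b\rho)=\tfrac12\Delta\rho$ has at most one $\G$-structured solution $b\in C^1(\R^d,\R^d)\cap L^2(\rho)$.
\end{theorem}

Theorem \ref{thm:global} below allows any known diffusivity and only asks that $\rho^{-1/d}$ be convex. It contains the main theorem of Schwank and Drton \cite[Theorem 3.4]{SDb}, which assumes in addition that $\rho$ and $b$ are $C^2$, that $\nabla^2(\rho^{-1/d})$ is positive definite, and that $\nabla b\in L^2(\rho)$. Theorem \ref{thm:local} contains their local result \cite[Theorem 3.6]{SDb}.

The proof in \cite{SDb}, the only earlier one we know of, derives a weighted Raychaudhuri equation, bounds its right hand side by a Bakry--\'Emery curvature, and integrates over balls. It then removes the boundary terms along a sequence of radii found with the co-area formula. The local result takes a second argument, of Reilly type. We replace all of this by one observation about the maps $x\mapsto x\pm tv(x)$. Up to an error of order $|t|^3$, each pushes $\rho$ forward to a density that is at least $\rho$. On the other hand, stepping in both directions spreads mass out at order $t^2$, unless $v=0$.

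Section \ref{sec:backgr} makes this precise, and Section \ref{sec:theory} deduces the theorems. Section \ref{sec:illustr} gives an example, and Section \ref{sec:rel_work} describes where the ingredients come from.

\subsection*{Notation}
Partial derivatives are written $\nabla_i$, the Jacobian of a vector field $v$ has entries $(\nabla v)_{ij}=\nabla_i v_j$, and $\nabla^2 f(v,v):=\langle v,(\nabla^2 f)v\rangle$. Integrals without a domain are over $\R^d$. The symbol $O(|t|^3)$ refers to $t\to0$ from either side, uniformly for $x$ in any fixed ball.

\section{Background: Displacement along straight lines}\label{sec:backgr}
For a $C^1$ vector field $v$ on $\R^d$ and $t\in\R$, set
\begin{equation*}
    T_t(x):=x+tv(x), \qquad J_t(x):=\det(I+t\nabla v(x)).
\end{equation*}
This section proves two facts about these maps. The first concerns fields with
\begin{equation}\label{eq:no2}
    \nabla_i v_j\,\nabla_j v_i=0 \qquad\text{for all } i\neq j.
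\end{equation}
Expand $J_t$ as a sum over permutations. Transpositions contribute nothing by \eqref{eq:no2}. Every other permutation except the identity moves at least three indices, so it contributes $O(|t|^3)$. The inequality of arithmetic and geometric means, applied to factors that are positive for small $|t|$, therefore gives
\begin{equation}\label{eq:amgm}
    J_t=\prod_{i\leq d}(1+t\nabla_i v_i)+O(|t|^3)\leq\Big(1+\frac{t}{d}\dive v\Big)^d+O(|t|^3).
\end{equation}

The second fact needs no structural assumption on $v$.

\begin{lemma}\label{lem:spread}
    Let $g\geq0$ be measurable and locally bounded, with $\int|v|^2g\,\dd{x}<\infty$. If
    \begin{equation}\label{eq:hyp}
        (g\circ T_t)\,J_t\leq g+O(|t|^3),
    \end{equation}
    then $\int|v|^2g\,\dd{x}=0$.
\end{lemma}
\begin{proof}
    Let $f\geq 0$ be smooth with compact support, and let $B$ be a closed ball containing $\supp f$ in its interior. For small $|t|$, the map $T_t$ is injective on $B$ with $J_t>0$, since $tv$ is a contraction there. Also $T_t(B)\supset\supp f$, because for $y\in\supp f$ the contraction $x\mapsto y-tv(x)$ maps $B$ into itself and so has a fixed point. Changing variables and using \eqref{eq:hyp},
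    \begin{equation*}
        \int_B fg\,\dd{x}=\int_B (f\circ T_t)\,(g\circ T_t)\,J_t\,\dd{x}\leq\int_B f(x+tv(x))\,g(x)\,\dd{x}+O(|t|^3).
    \end{equation*}
    Add the inequalities for $t$ and $-t$, subtract $2\int_B fg\,\dd{x}$, divide by $t^2$, and let $t\to0$. By Taylor's formula, $\int\nabla^2f(v,v)\,g\,\dd{x}\geq0$.

    Now take $f(x)=R^2\chi(x/R)$, where $\chi\geq0$ is smooth and compactly supported with $\nabla^2\chi(0)=-I$. As $R\to\infty$, the Hessian $\nabla^2 f(x)=(\nabla^2\chi)(x/R)$ stays bounded and tends to $-I$. Dominated convergence gives $-\int|v|^2g\,\dd{x}\geq0$.
\end{proof}

\section{Theoretical results}\label{sec:theory}
From now on, $\rho\in C^1(\R^d)$ is a positive probability density. We use the terminology of \cite{SDb}, with one derivative less.

\begin{definition}
    Given a class $\mathcal{B}$ of $C^1$ vector fields and a set $A\subset\R^d$, the density $\rho$ \emph{identifies the drift among} $\mathcal{B}$ \emph{on} $A$ if, for each continuous matrix field $\Sigma$, any two solutions $b\in\mathcal{B}$ of
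    \begin{equation}\label{eq:FP}
        \dive(b\rho)=\frac12\sum_{i,j\leq d}\nabla_i\nabla_j\big((\Sigma\Sigma^T)_{ij}\,\rho\big)
    \end{equation}
    agree on $A$. The right hand side is understood as a distribution.
\end{definition}

\begin{definition}
    Let $\G$ be a directed graph on $\{1,\ldots,d\}$, possibly with self-loops. A $2$\emph{-cycle} is a pair of edges $i\to j$ and $j\to i$ with $i\neq j$. A $C^1$ vector field $b$ is $\G$\emph{-structured} if $\nabla_i b_j\equiv0$ unless $i\to j$ is an edge of $\G$.
\end{definition}

Suppose that $\G$ has no $2$-cycles, and let $v$ be the difference of two $\G$-structured solutions of \eqref{eq:FP} with the same $\Sigma$. Then $v$ is $\G$-structured, so it satisfies \eqref{eq:no2} and hence \eqref{eq:amgm}. Subtracting the two equations gives
\begin{equation}\label{eq:div}
    \rho\dive v+\langle\nabla\rho,v\rangle=0.
\end{equation}

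\subsection{Global identifiability}
The density is called $-1/d$\emph{-concave} if $\rho^{-1/d}$ is convex. Every log-concave density has this property, because the exponential of a convex function is convex. Thus Theorem \ref{thm:intro} is a case of the main result.

\begin{theorem}\label{thm:global}
    If $\G$ has no $2$-cycles and $\rho$ is $-1/d$-concave, then $\rho$ identifies the drift on $\R^d$ among
    \begin{equation*}
        \mathcal{B}(\G):=\{b\in C^1(\R^d,\R^d)\mid b\text{ is }\G\text{-structured and }b\in L^2(\rho)\}.
    \end{equation*}
\end{theorem}
\begin{proof}
    Let $v\in L^2(\rho)$ be the difference of two solutions, and put $\psi:=\rho^{-1/d}$. Equation \eqref{eq:div} says that $\langle\nabla\psi,v\rangle=\frac1d\,\psi\dive v$. Since $\psi$ lies above its tangent planes,
    \begin{equation*}
        \psi\circ T_t\geq\psi+t\langle\nabla\psi,v\rangle=\psi\cdot\Big(1+\frac td\dive v\Big).
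    \end{equation*}
    Inserting this into \eqref{eq:amgm} gives $J_t\leq\rho/(\rho\circ T_t)+O(|t|^3)$. As $\rho$ is locally bounded, \eqref{eq:hyp} holds with $g=\rho$. Lemma \ref{lem:spread} yields $\int|v|^2\rho\,\dd{x}=0$, so $v=0$.
\end{proof}

The exponent $-1/d$ comes from the $d$ factors in \eqref{eq:amgm}. If $\G$ has only $m\geq1$ self-loops, then at most $m$ factors differ from one, and the same proof works with $m$ in place of $d$. This is the refinement remarked on in \cite{SDb}.

\subsection{Linear self-regulation}
The local result concerns the class
\begin{equation*}
    \mathcal{B}_{\mathrm{lin}}(\G):=\{b\in C^1(\R^d,\R^d)\mid b\text{ is }\G\text{-structured and each }\nabla_i b_i\text{ is constant}\}.
\end{equation*}
We say that an open set $M$ has \emph{locally convex boundary} if near each boundary point, in suitable orthonormal coordinates, $M$ is the region above the graph of a convex $C^1$ function.

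\begin{theorem}\label{thm:local}
    Let $d\geq2$ and let $\G$ have no $2$-cycles. Let $M\neq\emptyset$ be bounded and open, with locally convex boundary $S$. If $\rho$ is constant on $S$ and $\nabla\rho\neq0$ on $S$, then $\rho$ identifies the drift among $\mathcal{B}_{\mathrm{lin}}(\G)$ on $M\cup S$.
\end{theorem}
\begin{proof}
    Let $v$ be the difference of two solutions. We begin as in \cite{SDb}. The function $\dive v$ is constant, and $\rho$ has a critical point in $M$ because it is constant on $S$. Evaluating \eqref{eq:div} at that point shows $\dive v\equiv0$. Hence $\langle\nabla\rho,v\rangle\equiv0$, so $v$ is orthogonal to the outer unit normal $n$ of $S$.

    By \eqref{eq:amgm}, $J_t\leq1+O(|t|^3)$. Fix any ball $B\supset M\cup S$. We show that for small $|t|$, no point of $B\setminus M$ is mapped into $M$ by $T_t$. Then \eqref{eq:hyp} holds with $g=\mathbf{1}_M$, and Lemma \ref{lem:spread} and continuity give $v=0$ on $M\cup S$.

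    By local convexity and compactness of $S$, there is $\delta\in(0,1)$ such that
    \begin{equation}\label{eq:support}
        \langle y-p,n(p)\rangle<0\qquad\text{whenever } p\in S,\ y\in M,\ |y-p|<\delta.
    \end{equation}
    Let $L$ bound both $|v|$ and the Lipschitz constant of $v$ on $B$, and let $2|t|L<\delta$. Suppose that $x\in B\setminus M$ and $y:=T_t(x)\in M$. A point $p$ of $M\cup S$ nearest to $x$ lies in $S$ and satisfies $x-p=|x-p|\,n(p)$. Moreover $|y-p|\leq2|x-y|<\delta$. But
    \begin{equation*}
        \langle y-p,n(p)\rangle=|x-p|+t\langle v(x)-v(p),n(p)\rangle\geq(1-|t|L)\,|x-p|\geq0,
    \end{equation*}
    contradicting \eqref{eq:support}.
\end{proof}

In \cite[Theorem 3.6]{SDb}, $S$ is a compact connected $C^2$ level hypersurface with $\nabla\rho\neq0$, and its second fundamental form with respect to the outer normal is negative definite. The enclosed region $M$ then has boundary $S$ and lies locally above a graph with positive definite Hessian, so Theorem \ref{thm:local} applies. We also recover \cite[Corollary 3.7]{SDb}, again without strictness.

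\begin{corollary}
    Let $d\geq2$ and let $\G$ have no $2$-cycles. Suppose that on a nonempty, bounded, open, convex set $U$, either $-\log\rho$ or $\rho^s$ for some $s<0$ is convex. Then $\rho$ identifies the drift among $\mathcal{B}_{\mathrm{lin}}(\G)$ on $U\cap\{\rho>\max_{\partial U}\rho\}$.
\end{corollary}
\begin{proof}
    For $x$ in this set, choose $c$ with $\max_{\partial U}\rho<c<\rho(x)$. Then $M:=U\cap\{\rho>c\}$ is convex and contains $x$. Its boundary lies in $U\cap\{\rho=c\}$. There $\nabla\rho\neq0$, since critical points of a convex function are minimizers. By the implicit function theorem the boundary is $C^1$, and Theorem \ref{thm:local} applies.
\end{proof}

\section{Illustration}\label{sec:illustr}
Let $d\geq3$, and let $h$ be smooth and convex on $\R$ with $h'(u)=\operatorname{sign}(u)$ for $|u|\geq1$. The density $\rho(x)\propto\exp(-\sum_i h(x_i))$ is stationary for \eqref{eq:sde} with the saturating drift $b_i(x)=-\frac12h'(x_i)$. On the open set where all $|x_i|>1$, the Hessian of $\rho^{-1/d}$ has rank one, so the strict concavity required in \cite[Theorem 3.4]{SDb} fails. Theorem \ref{thm:global} still applies. If $\G$ has all self-loops and no $2$-cycles, then $b$ is the only drift in $\mathcal{B}(\G)$ with this stationary density.

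The same density shows that neither the graph condition nor integrability can be dropped. The bounded field $h'(x_2)e_1-h'(x_1)e_2$ solves \eqref{eq:div} but uses a $2$-cycle. The field $\exp(h(x_1))\,e_1$ solves \eqref{eq:div} and uses only a self-loop, but it is not in $L^2(\rho)$.

\section{Outlook and related work}\label{sec:rel_work}
The problem, the threshold $-1/d$, and the reduction to \eqref{eq:div} are taken from \cite{SDb}, and the use of \eqref{eq:no2} goes back to \cite{Dettling2023}. The positivity behind our proof is the same as in \cite{SDb}. Indeed, if $\varphi=-\log\rho$ is $C^2$ and \eqref{eq:div} holds, the coefficient of $t^2$ in $(\rho\circ T_t)J_t/\rho$ is $-\frac12\big(\tr((\nabla v)^2)+\nabla^2\varphi(v,v)\big)$, and the bracket is the expression they integrate. We never have to compute this coefficient or to recognize the bracket as a weighted divergence. Lemma \ref{lem:spread} also makes it unnecessary to study when the bracket vanishes, which is why strict concavity can be dropped.

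Bounding the Jacobian of a straight-line displacement by the inequality of arithmetic and geometric means is a standard device in mass transport \cite{McCann1997}. It is combined with the tangent plane inequality in \cite{Cordero2015} for log-concave densities and in \cite{Thomas2017} for $-1/d$-concave ones. In those works the displacement is a gradient field, so its Jacobian is symmetric. Here \eqref{eq:no2} takes over the role of symmetry, up to an error of third order, and no transport problem has to be solved. Testing $\rho\,v\otimes v$ against a rescaled, truncated quadratic is the virial argument known from Liouville theorems for steady fluids \cite{Chae2008}; see also \cite{ChaeConstantin2014}.

Can convexity of $\rho^{-1/d}$ be removed altogether? It is not needed for acyclic graphs \cite{SDa}, and we do not know the answer when feedback cycles are present. In another direction, some graphs with $2$-cycles remain generically identifiable for linear drifts \cite{Dettling2023, GS2026}. Our argument does not reach them, since a transposition then contributes to $J_t$ at order $t^2$.

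\end{document}
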